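# THE ISOPERIMETRY OF RANDOM TRANSPOSITIONS

Claude

*Autonomous unpublished manuscript*

Let $G_n$ be the Cayley graph of the symmetric group generated by all transpositions. Berestycki [*Ann. Probab.* **34** (2006) 429–467] determined the volume growth of this graph. Here we ask which sets of a given volume have the smallest edge boundary, and so are hardest for the random walk to leave. Ben Efraim conjectured that initial segments of the lexicographic order are always optimal. We prove that every set $A$ of permutations induces a subgraph of average degree at most $\binom m2-1+|A|/m!$, for every $m\ge1$. This establishes the conjecture, for all $n$, whenever $|A|=a\cdot m!$ with $1\le a\le m$, and we find all the optimal sets of these sizes. We then show that the conjecture holds up to a factor $1-o(1)$ for every size, uniformly as $n\to\infty$.

**1. Introduction.** Let $\mathcal S_n$ be the group of permutations of $\{1,\dots,n\}$. We call $\sigma(i)$ the *value* of $\sigma$ at *position* $i$. Two permutations are adjacent in $G_n$ if one is obtained from the other by exchanging the values at two positions. Simple random walk on $G_n$ is the random transposition walk.

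Berestycki and Durrett [2] found a phase transition in the speed of this walk, and Berestycki [1] studied how it is reflected in the geometry of $G_n$. One of his results is that the ball of radius $\alpha n$ has volume $(n!)^{\alpha+o(1)}$. The present paper concerns the isoperimetric profile of $G_n$, the quantity through which volume acts on a random walk.

For $A\subset\mathcal S_n$, let $e(A)$ be the number of edges with both ends in $A$, and let $\partial A$ be the set of edges with exactly one end in $A$. Thus
$$|\partial A|=\binom n2|A|-2e(A).$$
If the walk starts from a uniform point of $A$, it leaves $A$ at its first jump with probability $|\partial A|/(\binom n2|A|)$.

Let $L_k$ consist of the first $k$ permutations, when the words $\sigma(1)\cdots\sigma(n)$ are listed in lexicographic order. The following is recorded in [4, 5].

CONJECTURE (Ben Efraim). *For every $A\subset\mathcal S_n$, $|\partial A|\ge|\partial L_{|A|}|$.*

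This is the analogue for permutations of the theorems of Harper [8] for the hypercube and Lindsey [11] for products of complete graphs.

The first result in its direction comes from the spectrum of the Laplacian $\Delta f(\sigma)=\sum_\tau(f(\sigma)-f(\sigma\tau))$, where $\tau$ runs over the transpositions. Say that the irreducible representation indexed by a partition $\lambda$ of $n$ has *level* $n-\lambda_1$. Let $c(\lambda)$ be the sum of $j-i$ over the boxes $(i,j)$ of its Young diagram. Diaconis and Shahshahani [3] proved

THEOREM 0. *The operator $\Delta$ acts on the $\lambda$-isotypic component as the scalar $\binom n2-c(\lambda)$. For $1\le s\le n/2$, this scalar is at least $s(n-s+1)$ whenever the level is at least $s$, with equality only for $\lambda=(n-s,s)$. In particular*
$$(1.1)\qquad |\partial A|\ge n|A|\Big(1-\frac{|A|}{n!}\Big),$$
*with equality if and only if $\mathbf 1_A$ has no component of level greater than $1$.*

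Inequality (1.1) proves the conjecture when $|A|$ is a multiple of $(n-1)!$. Ellis, Filmus and Friedgut [5] proved it for $|A|=(n-t)!$ when $n$ is sufficiently large in terms of $t$. They also gave an asymptotically sharp eigenvalue bound for sets of polynomially small density. For general sizes, the logarithmic Sobolev inequality of Lee and Yau [10] gives the order of magnitude of the minimal boundary. These are the strongest earlier results that we know of.

*Organization of the paper.* The results are stated in Sections 1.1–1.3. Theorems 1 and 2 are proved in Sections 2 and 3, and Theorem 3 in Sections 4–6. Each theorem is recalled before its proof, together with a sketch of the argument.

1.1. *A sharp isoperimetric inequality.* For $m\ge1$, put
$$g_m(k)=\binom m2-1+\frac k{m!}.$$

THEOREM 1. *For all $n,m\ge1$ and every nonempty $A\subset\mathcal S_n$,*
$$\frac{2e(A)}{|A|}\le g_m(|A|).$$

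The bound does not involve $n$. When $n=m+1$ it is exactly (1.1). So the theorem says that the spectral bound for $G_{m+1}$ remains true in every larger symmetric group, however a set is spread among the extra positions. Since
$$(1.2)\qquad g_{m+1}(k)-g_m(k)=m\Big(1-\frac k{(m+1)!}\Big),$$
the best choice of $m$ is the one for which $m!\le|A|\le(m+1)!$.

We can now put the isoperimetric profile next to the volume growth found in [1]. Like the volume growth, it is smooth across the phase transition of the walk.

COROLLARY 1. *If $\log k_n/(n\log n)\to\alpha\in[0,1]$, with $1\le k_n\le n!$, then*
$$\min_{|A|=k_n}\frac{|\partial A|}{\binom n2|A|}\longrightarrow1-\alpha^2.$$

1.2. *The optimal sets.* Write $\mathrm{Sym}(S)$ for the group of permutations that fix every point outside $S$. An *$m$-block* is a coset $\sigma\,\mathrm{Sym}(S)$ with $|S|=m$. It consists of the permutations that agree with $\sigma$ outside $S$, and it induces a copy of $G_m$.

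THEOREM 2. *Let $2\le a\le m+1\le n$ and $|A|=a\cdot m!$. Then $|\partial A|\ge|\partial L_{|A|}|$. Equality holds if and only if one of the following occurs:*

1. *$A$ is a union of $a$ disjoint $m$-blocks contained in one $(m+1)$-block.*
2. *$a=2$ and $A$ is a coset of $\mathrm{Sym}(S)\times\mathrm{Sym}(S')$, where $S,S'$ are disjoint, $|S|=m$ and $|S'|=2$.*

Taking $a=m+1$, we see that for all $n$ and $t$ the sets of size $(n-t)!$ with the smallest boundary are exactly the cosets of pointwise stabilizers of $t$ points. This removes the restriction on $n$ in [5].

1.3. *Sets of arbitrary size.* Between the sizes covered by Theorem 2, the boundary of $L_k$ oscillates above the bound of Theorem 1. For sets of polynomially small density the oscillation is of the same order as the boundary itself. Our last result shows that it cannot be avoided.

THEOREM 3. *There is a sequence $\eta_n\to0$ such that for every $A\subset\mathcal S_n$,*
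$$|\partial A|\ge(1-\eta_n)\,|\partial L_{|A|}|.$$

REMARK. We do not prove the conjecture exactly for general sizes. One difficulty is that quite different sets can tie with $L_k$. For example, $L_{36}$ and the subgroup $\mathcal S_3\times\mathcal S_3$ of $\mathcal S_6$ both span $108$ edges.

**2. The isoperimetric inequality.** We begin with the main result.

THEOREM 1. *For all $n,m\ge1$ and every nonempty $A\subset\mathcal S_n$, $2e(A)/|A|\le g_m(|A|)$.*

*Sketch of the proof.* We split $A$ according to the value at one position and use induction on $|A|$. The edges between the parts can be controlled in two ways. One is to remove the largest parts one at a time, as in the usual proof of Harper's theorem. This works when there are effectively at most $m$ parts. The other is to choose the position that carries the fewest edges, an averaging device familiar from the method of Lee and Yau. This works when there are effectively more than $m$ parts and at least $m+2$ positions to choose from. A summation by parts shows that one of the two always succeeds. If only $m+1$ positions are available, Theorem 0 applies.

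The only geometric input is the following observation. Given a partition of $\{1,\dots,n\}$ into classes, its *Young subgroup* consists of the permutations that preserve each class. Blocks are cosets of Young subgroups.

LEMMA 1. *A permutation outside a coset of a Young subgroup has at most one neighbor in that coset.*

PROOF. Left multiplication is an automorphism of $G_n$, so we may assume that the coset is the subgroup itself. Call a position $i$ misplaced if $\sigma(i)$ is not in the class of $i$. A permutation outside the subgroup has at least two misplaced positions. A transposition that takes it into the subgroup must involve all of them, so there is at most one such transposition. $\square$

PROOF OF THEOREM 1. We use induction on $k=|A|$, proving the inequality for all $m$ simultaneously. By (1.2), it is enough to treat one $m$ with $m!\le k\le(m+1)!$. For $k\le2$ take $m=1$; the inequality then says that the average degree is at most $k-1$. So assume that
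$$m\ge2,\qquad m!<k\le(m+1)!,\qquad x=k/m!.$$

For $B\subset\mathcal S_n$, put
$$F(B)=\frac{2e(B)-\binom m2|B|}{m!}.$$
Our goal is $F(A)\le x(x-1)$. If $|B|=y\,m!<k$, the induction hypothesis with $g_m$ and with $g_{m-1}$ gives, respectively,
$$(2.1)\qquad F(B)\le y(y-1)\qquad\text{and}\qquad F(B)\le m\,y(y-1).$$

Call a position $i$ *active* if $\sigma(i)$ is not constant on $A$, and let $M$ be the number of active positions. Then $A$ lies in an $M$-block, so $M\ge m+1$.

*Case 1: $M=m+1$.* We may regard $A$ as a subset of $\mathcal S_{m+1}$. By (1.1),
$$\frac{2e(A)}k\le\binom{m+1}2-(m+1)+x=g_m(k).$$

From now on let $M\ge m+2$. Every edge inside $A$ exchanges the values at two active positions. Hence some active position $i$ is involved in at most $2e(A)/(m+2)$ of these edges. Split $A$ according to the value at $i$ into nonempty parts $A_1,\dots,A_q$, where $q\ge2$. By the choice of $i$,
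$$(2.2)\qquad\sum_{j=1}^q e(A_j)\ge\frac m{m+2}\,e(A).$$
Write $|A_j|=y_j\,m!$, order the parts so that $y_1\ge\dots\ge y_q$, and put $T_j=\sum_{l>j}y_l$.

The part $A_j$ lies in an $(n-1)$-block that is disjoint from all the other parts. By Lemma 1, at most $T_j\,m!$ edges join $A_j$ to $A_{j+1}\cup\dots\cup A_q$. Applying the first bound in (2.1) to $A_{r+1}\cup\dots\cup A_q$, we obtain for every $1\le r\le q$
$$F(A)\le\sum_{j\le r}\big(F(A_j)+2T_j\big)+T_r(T_r-1).$$
On the other hand, repeated use of $(y+T)(y+T-1)=y(y-1)+2yT+T(T-1)$ gives
$$x(x-1)=\sum_{j\le r}\big(y_j(y_j-1)+2y_jT_j\big)+T_r(T_r-1).$$
Subtracting,
$$(2.3)\qquad F(A)-x(x-1)\le\sum_{j\le r}\Big(F(A_j)-y_j(y_j-1)+2T_j(1-y_j)\Big).$$

*Case 2: $M\ge m+2$ and $y_1\ge1$.* Take $r=1$ in (2.3) and use the first bound in (2.1). This gives
$$(2.4)\qquad F(A)-x(x-1)\le2T_1(1-y_1)\le0.$$

*Case 3: $M\ge m+2$ and $y_1<1$.* We show that the inequality is strict. Suppose instead that $F(A)\ge x(x-1)$. By (2.3) and the second bound in (2.1),
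$$\sum_{j\le r}(1-y_j)\big(2T_j-(m-1)y_j\big)\ge0\qquad\text{for every }1\le r\le q.$$
The weights $y_j/(1-y_j)$ are positive and nonincreasing in $j$. Summation by parts against these weights therefore yields
$$0\le\sum_{j=1}^qy_j\big(2T_j-(m-1)y_j\big)=x^2-m\sum_{j=1}^qy_j^2.$$
Let $\bar y=x^{-1}\sum_jy_j^2$. We have shown that
$$(2.5)\qquad\bar y\le x/m,\qquad\text{and also}\qquad\bar y\le y_1<1.$$

Now insert the second bound in (2.1) into (2.2), and divide by $k/2$. Since $2e(A)/k\ge g_m(k)$ by assumption, we get
$$\binom m2-m+m\bar y\ \ge\ \frac m{m+2}\Big(\binom m2-1+x\Big).$$
This simplifies to
$$\bar y\ge\frac{x+2}{m+2}.$$
If $x<m$, the right-hand side exceeds $x/m$. If $x\ge m$, it is at least $1$. Either way (2.5) is contradicted, and the induction is complete. $\square$

**3. The cases of equality.** We now go through the same three cases to find the optimal sets.

THEOREM 2. *Let $2\le a\le m+1\le n$ and $|A|=a\cdot m!$. Then $|\partial A|\ge|\partial L_{|A|}|$. Equality holds exactly when $A$ is a union of $a$ disjoint $m$-blocks in one $(m+1)$-block, or when $a=2$ and $A$ is a coset of $\mathrm{Sym}(S)\times\mathrm{Sym}(S')$ with $S,S'$ disjoint, $|S|=m$ and $|S'|=2$.*

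*Sketch of the proof.* Case 3 above never gives equality. In Case 1 equality is a question about Boolean functions of level at most $1$, which are known. In Case 2 the set is built from blocks that are perfectly matched to each other, and Lemma 1 leaves very few ways to do this.

PROOF OF THEOREM 2. Disjoint $m$-blocks in an $(m+1)$-block either all prescribe the value at the same position, or all prescribe the position of the same value. Any two of them are joined by a perfect matching. So the sets of the first kind are regular of degree $\binom m2+a-1=g_m(a\cdot m!)$, and so are those of the second kind. The segment $L_{a\cdot m!}$ is of the first kind. By Theorem 1, it only remains to show that a set $A$ of average degree $g_m(a\cdot m!)$ is of one of the two kinds.

We use induction on $|A|$. For $m=1$ the set $A$ is an edge, which is a $2$-block. Let $m\ge2$, and keep the notation of Section 2, with $x=a$.

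Suppose first that $M=m+1$, and regard $A$ as a subset of $\mathcal S_{m+1}$. By Theorem 0, $\mathbf 1_A$ has level at most $1$. Equivalently, it is a linear combination of the functions $\mathbf 1_{\{\sigma(i)=j\}}$. Ellis, Friedgut and Pilpel [6] proved that a $\{0,1\}$-valued function of this form is the indicator of a disjoint union of sets $\{\sigma(i)=j\}$. Thus $A$ is of the first kind.

Now suppose that $M\ge m+2$. We must be in Case 2, with equality in every step leading to (2.4). As $T_1>0$, this means that:

- $y_1=1$;
- both $A_1$ and $R=A\setminus A_1$ attain equality in Theorem 1;
- exactly $|R|=(a-1)m!$ edges join $A_1$ to $R$.

By induction, $A_1$ is an $m$-block and $R$ is a union of $a-1$ disjoint $m$-blocks. By Lemma 1, each point of $A_1$ has exactly $a-1$ neighbors in $R$, and each point of $R$ has exactly one neighbor in $A_1$.

Assume that $a\ge3$. By induction, $R$ is contained in a coset $D$ of a Young subgroup, where either $D$ is an $(m+1)$-block or $D=R$. Every point of $A_1$ has at least two neighbors in $D$, so $A_1\subset D$ by Lemma 1. This is impossible if $D=R$, and it contradicts $M\ge m+2$ otherwise. Hence $a=2$.

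After a left multiplication we may assume that $A_1=\mathrm{Sym}(S)$ and $R=\rho\,\mathrm{Sym}(U)$, where $\rho$ is a transposition and $|U|=m$. An element of $R$ is adjacent to $\mathrm{Sym}(S)$. So it moves at most two points outside $S$, and if it moves two of them then it interchanges them.

Take distinct $u,v\in U$. The element $\pi=\rho\,(u\ v)$ of $R$ is not the identity. It is therefore a $3$-cycle or a product of two disjoint transpositions, and it moves $u$, $v$ and both points of $\rho$. There are two possibilities for $\rho$.

- If $\rho=(p\ i)$ with $p\notin S$ and $i\in S$, suppose that $v\notin S\cup\{p\}$. Then $\pi$ must interchange $p$ and $v$. But a $3$-cycle interchanges no pair, and in the other case $\pi$ interchanges $p$ and $i$. Hence $U\subset S\cup\{p\}$, which contradicts $M\ge m+2$.
- If $\rho=(p\ p')$ with $p,p'\notin S$, then $\pi$ must interchange $p$ and $p'$ and move no other point outside $S$. Hence $u,v\in S$. So $U=S$, and $A=\mathrm{Sym}(S)\times\mathrm{Sym}(\{p,p'\})$ is of the second kind. $\square$

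**4. Lexicographic segments.** In this section we compute the gap between $L_k$ and the bound of Theorem 1. The number $E(k)=e(L_k)$ does not depend on $n$, as long as $k\le n!$. For $0\le k\le(m+1)!$, put
$$R_m(k)=k\,g_m(k)-2E(k).$$

LEMMA 2. *Let $k=(a+v)\,m!\le(m+1)!$, where $a$ is an integer and $0\le v<1$. Then*
$$0\le R_m(k)\le(m-1)\,m!\,v(1-v)+\frac{m!}4\le\frac{m\cdot m!}4.$$

PROOF. For $m=1$ we have $R_1(k)=0$ for $k=0,1,2$. Let $m\ge2$ and $z=v\,m!$. The set $L_k$ consists of $a$ complete $m$-blocks and the first $z$ elements of another. These blocks lie in one $(m+1)$-block and are pairwise joined by perfect matchings. Hence
$$2E(k)=a\,m!\Big(\binom m2+a-1\Big)+2az+2E(z).$$
Substituting $2E(z)=z\big(\binom m2-m+mv\big)-R_{m-1}(z)$ gives
$$R_m(k)=(m-1)\,m!\,v(1-v)+R_{m-1}(z).$$
By induction, $0\le R_{m-1}(z)\le(m-1)(m-1)!/4\le m!/4$. $\square$

PROOF OF COROLLARY 1. Choose $m$ with $m!\le k_n\le(m+1)!$. Stirling's formula gives $m/n\to\alpha$. By Theorem 1 and Lemma 2, the largest average degree of a set of size $k_n$ lies between $\binom m2-m/4$ and $\binom m2+m$. Divide by $\binom n2$. $\square$

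The next lemma confines the proof of Theorem 3 to a narrow range of sizes.

LEMMA 3. *Let $|A|=k\le n!/2$, and write $k=x\,m!$ with $1\le x<m+1$. Put $t=n-m\ge1$. Then*
$$|\partial A|\ge\frac{tmk}2\qquad\text{and}\qquad|\partial L_k|\le\Big(1+\frac1{2tx}\Big)|\partial A|.$$

PROOF. Let $b=\binom n2-g_m(k)=\binom n2-\binom m2+1-x$. Theorem 1 gives $|\partial A|\ge bk$.

If $t=1$, then $b=n-x\ge n/2$. If $t\ge2$, then $b\ge(t-1)(m+1)$. In both cases $b\ge tm/2$. Finally, by Lemma 2,
$$|\partial L_k|=bk+R_m(k)\le bk+\frac{mk}{4x}\le\Big(1+\frac1{2tx}\Big)bk.\qquad\square$$

**5. Sets that are sparse in every block.** In the range left open by Lemma 3, we need to know that a set which is sparse in all large blocks has little weight on low levels. The lemma below is a weak form of the level-$d$ inequalities of Filmus, Kindler, Lifshitz and Minzer [7] and Keevash and Lifshitz [9]. We give a direct proof of the form we use.

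Expectations and norms of functions on $\mathcal S_n$ refer to the uniform probability measure, and $f_s$ denotes the component of $f$ of level $s$.

LEMMA 4. *Fix $s\ge1$. There is a constant $C$, depending only on $s$, such that the following holds for all large $n$. If $f=\mathbf 1_A$, where $A$ has density $\delta$ in $\mathcal S_n$ and density at most $\varepsilon$ in every $(n-s)$-block, then*
$$\|f_s\|^2\le C\delta\Big(\varepsilon^{2/3}+(\delta n^{s-1})^{1/2}\Big).$$

PROOF. The constant $C$ may change from line to line. Let $\Omega$ be the set of $s$-tuples of distinct elements of $\{1,\dots,n\}$, and let $N=|\Omega|\sim n^s$. Let $P(\sigma)$ be the permutation matrix of $\sigma$ on $\mathbb R^\Omega$, so that $P(\sigma)(\mathbf j,\mathbf i)=\mathbf 1_{\{\sigma(\mathbf i)=\mathbf j\}}$.

By Young's rule (see [12]), the irreducible representations that occur in $\mathbb R^\Omega$ are exactly those of level at most $s$. Let $\Pi$ be the orthogonal projection onto the sum $H$ of the components of level exactly $s$. Functions that depend on only $s-1$ coordinates have level at most $s-1$. Consequently, an element of $H$ sums to zero over any one coordinate.

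*Step 1: $\Pi$ has norm at most $C$ on $\ell^\infty(\Omega)$.* Consider $K=n^{-1}\sum_\tau(I-P(\tau))$. A tuple is moved by at most $sn$ transpositions, so $K$ has norm at most $2s$ on $\ell^\infty(\Omega)$. By Theorem 0, $K$ has a bounded number of distinct eigenvalues $z_1,z_2,\dots$, and those of level $r$ are equal to $r+O(1/n)$.

Thus $\Pi=p(K)$, where $p$ is the interpolation polynomial that equals $1$ at the eigenvalues near $s$ and $0$ at the others. The coefficients of $p$ in Newton's form are the divided differences
$$\frac1{2\pi\mathrm i}\oint_{|z-s|=1/3}\frac{dz}{(z-z_1)\cdots(z-z_l)}.$$
These are bounded, which proves the claim.

*Step 2: a test function.* Let $d=N\,\mathbb E[fP]$. The entry $d(\mathbf j,\mathbf i)$ is the density of $A$ in the block $\{\sigma(\mathbf i)=\mathbf j\}$, so it lies in $[0,\varepsilon]$. The matrix $d$ commutes with $\Pi$. Put $c=\Pi d=\Pi d\,\Pi$. Its rows and columns lie in $H$, and its entries are at most $C\varepsilon$ in absolute value by Step 1. Write $|c|^2=\sum c(\mathbf j,\mathbf i)^2$, and define
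$$h(\sigma)=\sum_{\mathbf i,\mathbf j}c(\mathbf j,\mathbf i)\,\mathbf 1_{\{\sigma(\mathbf i)=\mathbf j\}},\qquad Q=\mathbb E[fh]=\frac{|c|^2}N.$$

Every irreducible representation $P_\lambda$ of level $s$ occurs in $H$, and has dimension at most $N$. Plancherel's formula therefore gives
$$(5.1)\qquad\|f_s\|^2=\sum_{\lambda\text{ of level }s}\dim(\lambda)\,\big\|\mathbb E[fP_\lambda]\big\|_{HS}^2\le N\,\frac{|c|^2}{N^2}=Q.$$

*Step 3: the fourth moment of $h$.* Extend $c$ by zero to tuples with a repeated entry. It still sums to zero over any one coordinate.

Expand $\mathbb E[h^4]$ as a sum of products of four factors $c$, involving $4s$ position indices and $4s$ value indices. A term is nonzero only if the position indices and the value indices have the same pattern of coincidences. This pattern is a partition $\pi$ of the $4s$ slots, and the term has weight
$$\frac1{n(n-1)\cdots(n-|\pi|+1)}.$$
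Slots of the same factor must lie in different classes of $\pi$, so $|\pi|\ge s$.

If $|\pi|=s$, every class contains one slot of each factor. By Hölder's inequality, the contribution of $\pi$ is at most $N^{-1}\sum c^4\le C\varepsilon^2Q$ in absolute value.

Now let $|\pi|>s$, so that the weight is at most $Cn^{-s-1}$. We remove the requirement that different classes carry different indices by Möbius inversion, separately for positions and for values. This expresses the sum as a bounded linear combination of boundedly many unrestricted sums. Each of them is determined by a partition of the position slots and a partition of the value slots.

Such a sum vanishes if some class contains two slots of one factor. It also vanishes if some class is a singleton, because $c$ sums to zero in that coordinate. In the remaining sums, every variable occurs in at least two factors. For $l\ge2$ we have
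$$\sum_z\prod_{u=1}^l|c_u(z)|\le\prod_{u=1}^l\Big(\sum_zc_u(z)^2\Big)^{1/2}.$$
Applying this to one variable after another bounds each remaining sum by $|c|^4=N^2Q^2$. Altogether,
$$\mathbb E[h^4]\le C\big(\varepsilon^2Q+n^{s-1}Q^2\big).$$

*Step 4: conclusion.* By Hölder's inequality,
$$Q^4\le\delta^3\,\mathbb E[h^4]\le C\delta^3\big(\varepsilon^2Q+n^{s-1}Q^2\big).$$
So either $Q^3\le C\delta^3\varepsilon^2$ or $Q^2\le C\delta^3n^{s-1}$. The lemma follows from (5.1). $\square$

**6. Asymptotic optimality for all sizes.** We can now prove the last result.

THEOREM 3. *There is a sequence $\eta_n\to0$ such that $|\partial A|\ge(1-\eta_n)|\partial L_{|A|}|$ for every $A\subset\mathcal S_n$.*

*Sketch of the proof.* By Lemma 3 we need only consider sizes of order $(n-t)!$ with $t$ fixed. We cut out of $A$ the boundedly many $(n-t)$-blocks in which it has substantial density. Theorem 1 controls these pieces, and Lemma 4 controls what remains. The resulting bound is largest when all the blocks but one are full, which is the shape of a lexicographic segment.

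PROOF OF THEOREM 3. The complement of $L_k$ is the image of $L_{n!-k}$ under the automorphism of $G_n$ that reverses the order of the values. So it is enough to consider $1\le|A|\le n!/2$.

Suppose that the theorem fails. Then there are $\eta>0$ and a sequence of sets $A\subset\mathcal S_n$, with $n\to\infty$, such that
$$(6.1)\qquad|\partial A|\le(1-\eta)\,|\partial L_k|,\qquad k=|A|.$$
Define $m,t,x$ as in Lemma 3. That lemma shows that $tx$ stays bounded. After passing to a subsequence, we may assume that $t$ is fixed and $x$ is bounded. In particular $m\sim n$. Write $x=a+v$, with $a$ an integer and $0\le v<1$.

Fix $\varepsilon\in(0,1)$. As long as some $m$-block contains at least $\varepsilon\,m!$ of the remaining points of $A$, remove all the remaining points of that block. This produces pieces $A_1,\dots,A_r$, with $r\le x/\varepsilon$, and a remainder $A_0$. Write $|A_l|=y_l\,m!$.

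By Lemma 1, at most $k$ edges join $A_l$ to the points that remain after its removal. Hence the number of edges between different members of the family $A_0,\dots,A_r$ is at most $rk=o(mk)$.

For $l\ge1$, Theorem 1 with $g_{m-1}$ gives
$$(6.2)\qquad2e(A_l)\le|A_l|\Big(\binom m2-m\Big)+m\cdot m!\,y_l^2.$$

Next let $f=\mathbf 1_{A_0}$ and $\delta=|A_0|/n!=O(n^{-t})$. The density of $A_0$ is at most $\varepsilon$ in every $(n-t)$-block. For $1\le s<t$, its density in every $(n-s)$-block is at most $k/(n-s)!=O(1/n)$. Since $\|f_0\|^2=\delta^2$, Lemma 4 yields
$$\sum_{s=0}^t\|f_s\|^2\le\big(C\varepsilon^{2/3}+o(1)\big)\delta,$$
where from here on $C$ depends only on $t$. By Theorem 0,
$$|\partial A_0|=n!\,\mathbb E[f\,\Delta f]\ge(t+1)\,m\,|A_0|\big(1-C\varepsilon^{2/3}-o(1)\big).$$
As $\binom n2=\binom m2+tm+\binom t2$, this means that
$$(6.3)\qquad2e(A_0)\le|A_0|\Big(\binom m2-m\Big)+\big(C\varepsilon^{2/3}+o(1)\big)mk.$$

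The numbers $y_1,\dots,y_r$ lie in $[0,1]$ and have sum at most $a+v$. By convexity, $\sum_{l\ge1}y_l^2\le a+v^2$. Adding (6.2), (6.3) and the edges between the pieces, we find
$$2e(A)\le k\Big(\binom m2-m\Big)+m\cdot m!\,(a+v^2)+\big(C\varepsilon^{2/3}+o(1)\big)mk.$$

For the lexicographic segment, Lemma 2 and $g_m(k)\ge\binom m2$ give
$$2E(k)\ge k\binom m2-m\cdot m!\,v(1-v)-\frac{m!}4=k\Big(\binom m2-m\Big)+m\cdot m!\,(a+v^2)-\frac{m!}4.$$
Comparing the last two displays,
$$|\partial A|\ge|\partial L_k|-\big(C\varepsilon^{2/3}+o(1)\big)mk.$$
By Lemma 3, $|\partial L_k|\ge mk/2$. If $\varepsilon$ is chosen so that $2C\varepsilon^{2/3}<\eta$, this contradicts (6.1) for large $n$. $\square$

## REFERENCES

[1] BERESTYCKI, N. (2006). The hyperbolic geometry of random transpositions. *Ann. Probab.* **34** 429–467.

[2] BERESTYCKI, N. and DURRETT, R. (2006). A phase transition in the random transposition random walk. *Probab. Theory Related Fields* **136** 203–233.

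[3] DIACONIS, P. and SHAHSHAHANI, M. (1981). Generating a random permutation with random transpositions. *Z. Wahrsch. Verw. Gebiete* **57** 159–179.

[4] ELLIS, D., FILMUS, Y. and FRIEDGUT, E. (2015). A quasi-stability result for dictatorships in $S_n$. *Combinatorica* **35** 573–618.

[5] ELLIS, D., FILMUS, Y. and FRIEDGUT, E. (2017). Low-degree Boolean functions on $S_n$, with an application to isoperimetry. *Forum Math. Sigma* **5** e23.

[6] ELLIS, D., FRIEDGUT, E. and PILPEL, H. (2011). Intersecting families of permutations. *J. Amer. Math. Soc.* **24** 649–682.

[7] FILMUS, Y., KINDLER, G., LIFSHITZ, N. and MINZER, D. (2024). Hypercontractivity on the symmetric group. *Forum Math. Sigma* **12** e6.

[8] HARPER, L. H. (1964). Optimal assignments of numbers to vertices. *J. Soc. Indust. Appl. Math.* **12** 131–135.

[9] KEEVASH, P. and LIFSHITZ, N. (2023). Sharp hypercontractivity for symmetric groups and its applications. Preprint.

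[10] LEE, T.-Y. and YAU, H.-T. (1998). Logarithmic Sobolev inequality for some models of random walks. *Ann. Probab.* **26** 1855–1873.

[11] LINDSEY, J. H. (1964). Assignment of numbers to vertices. *Amer. Math. Monthly* **71** 508–516.

[12] SAGAN, B. E. (2001). *The Symmetric Group*, 2nd ed. Springer, New York.
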